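\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbR}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\bg}{\mathbf g}
\newcommand{\bu}{\mathbf u}
\newcommand{\wti}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\dott}{\,\cdot\,}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

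\begin{document}

\title[Donoghue $m$-functions as complete invariants]{Donoghue $m$-Functions as Complete Invariants of Singular Sturm--Liouville Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\tau=r^{-1}[-(d/dx)p(d/dx)+q]$ on $(a,b)\subseteq\bbR$, with $p,r>0$ and $1/p,q,r$ locally integrable. Gesztesy, Littlejohn, Nichols, Piorkowski, and Stanfill computed the Donoghue $m$-functions $M_A$ of the self-adjoint realizations $A$ of $\tau$ when there is a limit circle endpoint. We give one formula for all boundary conditions and endpoint classifications, and we determine exactly which realizations have the same Donoghue $m$-function.

In fact, the real scalar function $\det(\Im M_A)$, on any open subset of the upper half-plane, determines the endpoint classification, the coefficients, and the boundary conditions up to a Liouville transformation and complex conjugation, with one exception. If $p,q,r$ are even, then multiplying all three by a constant on one half of the interval does not change the unitary equivalence class of the minimal operator. We prove that this is the only further source of nonuniqueness.
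\end{abstract}

\maketitle
{\scriptsize\tableofcontents}

\section{Introduction}\label{s1}

We begin with the abstract setting. Let $S$ be a closed, densely defined, symmetric operator in a complex Hilbert space with deficiency indices $(n,n)$. Put $\cN_z=\ker(S^*-zI)$, and let $P$ be the orthogonal projection onto $\cN_i$. The Donoghue $m$-function of a self-adjoint extension $A$ of $S$ is
\begin{equation}\label{1.1}
M_A(z)=zI_{\cN_i}+(z^2+1)P(A-zI)^{-1}\big|_{\cN_i},\quad z\in\bbC\backslash\bbR,
\end{equation}
see \cite{Do65}, \cite{GKMT01}, \cite{GNWZ19}. If $S$ is simple, that is, has no self-adjoint part, then $M_A$ determines the pair $(S,A)$ up to unitary equivalence \cite{GKMT01}. This is a form of a theorem of Liv\v{s}ic, cf.\ \cite{AMR13}.

For the differential expression
\begin{equation}\label{1.2}
\tau=\frac1{r(x)}\Big[-\frac d{dx}p(x)\frac d{dx}+q(x)\Big],\quad x\in(a,b)\subseteq\bbR,
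\end{equation}
with at least one limit circle endpoint, the functions $M_A$ were computed in \cite[Theorems 5.1, 5.2, 6.1--6.3]{GLNPS23}, one class of boundary conditions at a time. The Jacobi expression was then worked out in \cite{GPS21}. Full-line Schr\"odinger operators, with $S$ obtained by restriction at an interior point, were treated in \cite{GNWZ19}.

Here we extend the computation to all endpoint classifications and prove its converse. Our principal result, Theorem \ref{t3.3}, gives a necessary and sufficient condition for two realizations to have unitarily equivalent Donoghue $m$-functions. It shows, moreover, that the single real-valued function
\begin{equation}\label{1.3}
d_A(z)=\det\big(\Im M_A(z)\big),\quad z\in\bbC_+,
\end{equation}
carries the same information, apart from complex conjugation of the boundary conditions. Two realizations have the same function \eqref{1.3} if and only if, up to this conjugation, they are related by a Liouville transformation, or by Liouville transformations and an explicit \emph{folding}. Foldings occur only for expressions with a mirror symmetry. No semiboundedness, smoothness, or regularity at the endpoints is assumed.

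The closest earlier results are of two kinds. Bennewitz \cite{Be03} and Eckhardt, Gesztesy, Nichols, and Teschl \cite[Theorem 3.4]{EGNT13} showed, under suitable hypotheses at one endpoint, that the scalar spectral measure of an operator with separated boundary conditions determines it up to a Liouville transformation. The case $n=1$ of our theorem is of this kind, and we claim no novelty for it. For $n=2$ these results do not apply, because $M_A$ acts in an abstract two-dimensional space in which the contributions of the two endpoints are not labeled. Simonov \cite{Si19}, following \cite{BS17}, recovered a smooth potential on a compact interval, up to reflection, from a unitary copy of the positive definite minimal Schr\"odinger operator. Corollary \ref{c3.4} extends this uniqueness to all potentials and to scalar data. Example \ref{e8.2} shows that its natural analog for three coefficients is false.

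Several ideas are borrowed. We rely on de Branges' inverse theory for canonical systems \cite{dB68}. Recovering a holomorphic curve from a Hermitian norm by polarization goes back to Calabi \cite{Ca53}, and to Cowen and Douglas \cite{CD78} in operator theory. A related curvature invariant for entire operators with $n=1$ appears in \cite{Wa25}. The splitting of symmetric problems into Dirichlet and Neumann parts is classical (see \cite{FS24} for singular endpoints), and its weighted version is familiar from star graphs. What is new is that these mechanisms account for all nonuniqueness, and that \eqref{1.3} suffices. We do not characterize the functions that occur as $M_A$.

Section \ref{s2} collects the background and introduces foldings. Section \ref{s3} contains the formula for $M_A$ and the statement of the principal result. Sections \ref{s4}--\ref{s6} prove it for one, two, and no limit circle endpoints, and Section \ref{s7} shows that $d_A$ distinguishes these cases. Examples are given in Section \ref{s8}.

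As for notation, $\bbC_+$ is the open upper half-plane, scalar products are linear in the second argument, $\adj(X)$ is the adjugate of a matrix $X$, and
\[
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad \sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad C_t=\begin{pmatrix}t^{1/2}&0\\0&-t^{-1/2}\end{pmatrix},\ t>0.
\]
A tilde marks objects belonging to a second differential expression.

\section{Some Background}\label{s2}

\subsection{Sturm--Liouville operators}
Proofs of the facts in this subsection, or references to them, may be found in \cite[Ch.~6]{BHS20}, \cite[Sect.~2]{GLNPS23}, \cite{Ze05}. All differential expressions below satisfy the following hypothesis.

\begin{hypothesis}\label{h2.1}
The functions $p,q,r$ are real-valued and measurable on $(a,b)$, with $p,r>0$ a.e.\ and $1/p,q,r\in L^1_{loc}((a,b))$.
\end{hypothesis}

We write $g^{[1]}=pg'$ and $W(f,g)=fg^{[1]}-f^{[1]}g$. The minimal and maximal operators of $\tau$ in $L^2((a,b);rdx)$ are $T_{min}$ and $T_{max}=T_{min}^*$.

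\begin{definition}\label{d2.2}
The \emph{type} of $\tau$ is the number of its limit circle endpoints. In types $1$ and $2$ we put $S=T_{min}$, and a \emph{realization} is any self-adjoint extension $A$ of $S$. In type $0$ the realization is $A=T_{min}=T_{max}$, together with a point $c\in(a,b)$, and $S$ is the restriction of $A$ defined by $g(c)=g^{[1]}(c)=0$.
\end{definition}

Thus $n=1$ in type $1$, and $n=2$ otherwise. Choose a row $Y=(y_1,y_2)$ of real solutions of $\tau y=0$ with $W(y_1,y_2)=1$, and set
\[
\bg=(g_1,g_2)^\top=\big(W(g,y_2),W(y_1,g)\big)^\top,\qquad H=rY^\top Y.
\]
Then $g=Y\bg$ and $J\bg'=rY^\top\tau g$. Hence $\tau u=zu$ is equivalent to the canonical system
\begin{equation}\label{2.1}
J\bu'=zH\bu .
\end{equation}
If $\tau u=wu$ and $\tau v=zv$, then
\begin{equation}\label{2.2}
(z-\ol w)\int_{x_1}^{x_2}r\,dx\,\ol u v=\bu^*J\mathbf v\big|_{x_1}^{x_2}.
\end{equation}
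An endpoint is in the limit circle case if and only if $H$ is integrable near it. In that case $\bg$ has a limit there for $g\in\dom(T_{max})$. At a limit point endpoint the boundary term in \eqref{2.2} vanishes for solutions that are square integrable near it. Replacing $Y$ by $YB$, $B\in SL(2,\bbR)$, replaces $\bg$ by $B^{-1}\bg$ and $H$ by $B^\top HB$.

In type $1$, with $a$ the limit circle endpoint, the realizations $T_\alpha$ are given by $\cos(\alpha)g_1(a)+\sin(\alpha)g_2(a)=0$. In type $2$ they are given by $E_a\bg(a)=E_b\bg(b)$, where either
\begin{equation}\label{2.3}
E_a=\begin{pmatrix}\cos\alpha&\sin\alpha\\0&0\end{pmatrix},\
E_b=\begin{pmatrix}0&0\\ \cos\beta&\sin\beta\end{pmatrix},
\quad\text{or}\quad E_a=e^{i\varphi}R,\ E_b=I,
\end{equation}
with $R\in SL(2,\bbR)$. We denote these realizations by $T_{\alpha,\beta}$ and $T_{\varphi,R}$. They have compact resolvents, and $T_{min}$ has no eigenvalues. The complex conjugate $\ol A$ of a realization equals $A$, except that $\ol{T_{\varphi,R}}=T_{-\varphi,R}$.

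\subsection{Canonical systems}
A \emph{Hamiltonian} is a locally integrable, real, nonnegative, a.e.\ nonzero $2\times2$ matrix function on an interval. A \emph{change of variable} is a monotone bijection $\eta$ between intervals such that $\eta$ and $\eta^{-1}$ are locally absolutely continuous. For increasing $\eta$ we call $\eta'\,H\circ\eta$ a \emph{reparametrization} of $H$. Every Hamiltonian has a reparametrization with trace $1$. We use the following results of de Branges and Krein, see \cite{dB68}, \cite[Chs.~4, 5]{Re18}, \cite{Ro14}.

\begin{theorem}\label{t2.3}
$(i)$ If $H$ is integrable on $(a,b)$, its monodromy matrix $U$, defined by $\bu(b)=U(z)\bu(a)$ for solutions of \eqref{2.1}, is entire and real on $\bbR$, and
\begin{equation}\label{2.4}
U(0)=I,\quad\det U=1,\quad i^{-1}[U(z)^*JU(z)-J]\geq0,\ z\in\bbC_+ .
\end{equation}
Its exponential type is $\int_a^b(\det H)^{1/2}dx$. Every nonconstant entire $U$ that is real on $\bbR$ and satisfies \eqref{2.4} is the monodromy matrix of an integrable Hamiltonian, which is unique up to reparametrization.

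$(ii)$ If $H$ is integrable near $a$ but not near $b$, then for $z\in\bbC_+$ there is a nontrivial solution of \eqref{2.1}, unique up to a factor, with $\int_a^b\bu^*H\bu\,dx<\infty$. The Weyl function $m(z)=u_2(a)/u_1(a)$ determines $H$ up to reparametrization.
\end{theorem}

For $H=rY^\top Y$ one has $\det H=0$, so $U$ is of minimal exponential type. For real $B$ with $\det B=\pm1$, the identity $B^\top JB=\pm J$ shows that
\begin{equation}\label{2.5}
B^\top H(\pm x)B\ \text{ has the monodromy matrix }\ B^{-1}U^{\pm1}B .
\end{equation}

\subsection{Liouville transformations}
\begin{definition}\label{d2.4}
A \emph{Liouville transformation} from $\tau$ to $\wti\tau$ is a map $Vf=\kappa\cdot(f\circ\eta)$. Here $\eta:(\wti a,\wti b)\to(a,b)$ is a change of variable, $\kappa$ is real and nowhere zero, $\kappa$ and $\wti p\kappa'$ are locally absolutely continuous, and
\begin{equation}\label{2.6}
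\wti r=\frac{|\eta'|\,r\circ\eta}{\kappa^2},\quad
\wti p=\frac{p\circ\eta}{\kappa^2|\eta'|},\quad
\wti q=\frac{(\wti p\kappa')'}{\kappa}+\frac{|\eta'|\,q\circ\eta}{\kappa^2}.
\end{equation}
In type $0$ we also require $\eta(\wti c)=c$.
\end{definition}

With $\pm$ the sign of $\eta'$, one has
\begin{equation}\label{2.7}
(Vf)^{[1]}=\wti p\kappa'\,f\circ\eta\pm\kappa^{-1}f^{[1]}\circ\eta .
\end{equation}
It follows that $V$ is unitary, $\wti\tau V=V\tau$, and $V$ preserves Wronskians up to this sign. Products and inverses of Liouville transformations are again of this form. For $\kappa_0\neq0$ and $\nu\in\bbR$, the choice
\begin{equation}\label{2.8}
\eta(x)=x,\qquad\kappa(x)=\kappa_0\exp\Big(-\nu\int_c^x\frac{dx'}{p(x')}\Big)
\end{equation}
replaces $(f(c),f^{[1]}(c))$ by $\big(\kappa_0f(c),\kappa_0^{-1}[f^{[1]}(c)-\nu f(c)]\big)$.

\begin{lemma}\label{l2.5}
Suppose that $\wti H=|\eta'|\,(B^\top HB)\circ\eta$, where $\eta$ is a change of variable and $B$ is real with $\det B=\operatorname{sgn}(\eta')$. Then there is a Liouville transformation $V$ from $\tau$ to $\wti\tau$, with this $\eta$, such that $V(YB)=\wti Y$.
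\end{lemma}

\begin{proof}
Put $Z=(YB)\circ\eta$. The rows $\wti Y$ and $Z$ are locally absolutely continuous and nowhere zero. By assumption they are parallel a.e., hence everywhere. So $\wti Y=\kappa Z$ with $\kappa$ real, nowhere zero, and locally absolutely continuous. The assumption now gives the formula for $\wti r$, and $W(\wti y_1,\wti y_2)=1$ gives the one for $\wti p$. Hence \eqref{2.7} holds for the entries of $YB$, which shows that $\wti p\kappa'$ is locally absolutely continuous. Differentiating \eqref{2.7} and using $\wti\tau\wti Y=0$ gives the formula for $\wti q$.
\end{proof}

\subsection{Foldings}
Let $\tau_1$ be \emph{even}, that is, let it have even coefficients $p,q,r$ on $(-\ell,\ell)$, $0<\ell\leq\infty$. For $t>0$ let $\tau_t$ be obtained by multiplying all three coefficients by $t$ on $(0,\ell)$. In type $0$ we take $c=0$. Define, for $x\in(0,\ell)$,
\[
(\Phi_tf)(x)=(e(x),o(x))=(1+t)^{-1/2}\big(f(-x)+tf(x),\ t^{1/2}[f(x)-f(-x)]\big).
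\]
Since $|e(x)|^2+|o(x)|^2=|f(-x)|^2+t|f(x)|^2$, the map $\Phi_t$ is unitary from the Hilbert space of $\tau_t$ onto $L^2((0,\ell);rdx)^2$. Continuity of $f$ and of its quasi-derivative at $0$ is equivalent to $o(0)=0$ and $(pe')(0)=0$. So $\Phi_t$ carries the maximal operator of $\tau_t$ to $T^N\oplus T^D$. Here $T^N$ and $T^D$ act as $\tau_1$ on $(0,\ell)$, with a Neumann, respectively Dirichlet, condition at $0$ and no condition at $\ell$. This operator does not depend on $t$. The conditions $f(0)=f^{[1]}(0)=0$ become $e(0)=(po')(0)=0$.

\begin{definition}\label{d2.6}
A \emph{folding} from $\tau_s$ to $\tau_t$ is a map $\Phi_t^{-1}\diag(1,\omega)\Phi_s$ with $|\omega|=1$. An expression is of \emph{mirror type} if a Liouville transformation takes it to some $\tau_t$. Two realizations are \emph{equivalent} if $\wti A=VAV^{-1}$, where either

$(a)$ $V$ is a Liouville transformation, or

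$(b)$ $V=V_2V_0V_1$, where $V_1$ is a Liouville transformation from $\tau$ to $\tau_s$, $V_0$ is a folding from $\tau_s$ to $\tau_t$, and $V_2$ is a Liouville transformation from $\tau_t$ to $\wti\tau$.
\end{definition}

In both cases $V$ is unitary and $\wti S=VSV^{-1}$. For $\tau_t$ we always normalize $Y$ by $\bg(0)=(g(0),g^{[1]}(0))^\top$. Then $Y(x)=Y(-x)\diag(1,-1/t)$ for $x>0$, and so
\begin{equation}\label{2.9}
H(x)=C_tH(-x)C_t,\quad x\in(0,\ell).
\end{equation}

\begin{lemma}\label{l2.7}
Suppose that $H=|\eta'|\,(C_tHC_t)\circ\eta$ on $(c,b)$ for some $c\in(a,b)$, some $t>0$, and a decreasing change of variable $\eta:(c,b)\to(a,c)$. Then $\tau$ is of mirror type.
\end{lemma}

\begin{proof}
The rows $Y$ and $(YC_t)\circ\eta$ are parallel on $(c,b)$. Letting $x\downarrow c$ shows that $y_1(c)=0$ or $y_2(c)=0$. Replacing $Y$ by $YJ$ and $t$ by $1/t$ if necessary, we may assume $y_2(c)=0$. A transformation \eqref{2.8} leaves $H$ unchanged and achieves $y_1(c)=1$, $y_1^{[1]}(c)=0$. Translate $c$ to $0$, and let $\tau_1$ be the even expression that agrees with $\tau$ to the left of $0$. By \eqref{2.9}, $H$ is a reparametrization of the Hamiltonian of $\tau_t$, and Lemma \ref{l2.5} applies.
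\end{proof}

\section{Donoghue $m$-functions: All Endpoint Classifications}\label{s3}

The next formula is elementary and belongs to the circle of ideas around boundary triples, cf.\ \cite[Ch.~2]{BHS20}. It needs neither a reference extension nor an orthonormal basis.

\begin{theorem}\label{t3.1}
Let $A$ be a realization of $\tau$. Let $\Psi(z)=(\Psi_1(z),\dots,\Psi_n(z))$ be a basis of $\cN_z$, and let $\Lambda:\dom(S^*)\to\bbC^n$ be linear with kernel $\dom(A)$. Define $n\times n$ matrices by $D(z)=\Lambda\Psi(z)$ and $\Gamma(w,z)_{jk}=(\Psi_j(w),\Psi_k(z))$. Then, in the basis $\Psi(i)$,
\begin{equation}\label{3.1}
M_A(z)=-iI+(z+i)\Gamma(i,i)^{-1}\Gamma(i,z)D(z)^{-1}D(i),\quad z\in\bbC\backslash\bbR .
\end{equation}
Moreover,
\begin{equation}\label{3.2}
d_A(z)=(\Im z)^n\Big|\frac{\det D(i)}{\det D(z)}\Big|^2\,\frac{\det\Gamma(z,z)}{\det\Gamma(i,i)},\quad z\in\bbC_+ .
\end{equation}
\end{theorem}

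\begin{proof}
The matrix $D(z)$ is invertible because $A$ has no nonreal eigenvalues. The operator $\gamma(z)=I+(z-i)(A-zI)^{-1}$ maps $\cN_i$ into $\cN_z$, and $\gamma(z)f-f\in\dom(A)$. Hence $\gamma(z)\Psi(i)=\Psi(z)D(z)^{-1}D(i)$. By \eqref{1.1}, $M_A(z)=-iI+(z+i)P\gamma(z)|_{\cN_i}$. Since $P\Psi(z)=\Psi(i)\Gamma(i,i)^{-1}\Gamma(i,z)$, this gives \eqref{3.1}. The spectral theorem gives $\Im M_A(z)=(\Im z)P\gamma(z)^*\gamma(z)|_{\cN_i}$, which implies \eqref{3.2}.
\end{proof}

We now evaluate $\Gamma$ by \eqref{2.2} in each of the three cases.

\emph{Type $1$.} Let $a$ be the limit circle endpoint and $m$ the Weyl function of $H$. Then $(z-\ol w)\Gamma(w,z)=m(z)-\ol{m(w)}$, so
\begin{equation}\label{3.3}
M_{T_\alpha}(z)=-i+\frac{m(z)-\ol{m(i)}}{\Im m(i)}\cdot\frac{\cos\alpha+m(i)\sin\alpha}{\cos\alpha+m(z)\sin\alpha}.
\end{equation}

\emph{Type $2$.} Choose the basis whose boundary vectors at $a$ are the columns of $I$. Then $(z-\ol w)\Gamma(w,z)=U(w)^*JU(z)-J$, and for all boundary conditions \eqref{2.3},
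\begin{equation}\label{3.4}
\begin{split}
M_A(z)=-iI+2i&[U(i)^*JU(i)-J]^{-1}[U(i)^*JU(z)-J]\\
&\times[E_a-E_bU(z)]^{-1}[E_a-E_bU(i)].
\end{split}
\end{equation}
Up to a nonzero constant factor, $\det(E_a-E_bU(z))$ equals
\begin{equation}\label{3.5}
\Delta_A(z)=\begin{cases}(\cos\beta,\sin\beta)\,U(z)\,(-\sin\alpha,\cos\alpha)^\top,&A=T_{\alpha,\beta},\\
\tr(R^{-1}U(z))-2\cos\varphi,&A=T_{\varphi,R}.\end{cases}
\end{equation}
The zeros of $\Delta_A$ are the eigenvalues of $A$. Since $U(w)^*J=JU(\ol w)^{-1}$, one has $(z-\ol w)^2\det\Gamma(w,z)=F(z,\ol w)$, where
\[
F(z,w)=\det(U(z)-U(w)).
\]
Therefore
\begin{equation}\label{3.6}
d_A(z)=\Big|\frac{\Delta_A(i)}{\Delta_A(z)}\Big|^2\frac{F(z,\ol z)}{F(i,-i)} .
\end{equation}

\emph{Type $0$.} Let $\psi_+$ and $\psi_-$ be the solutions that are square integrable near $b$ and $a$, respectively, with $\psi_\pm(c)=1$. Put $m_\pm=\pm\psi_\pm^{[1]}(c)$ and $\Sigma=m_++m_-$. Take $\Psi=(\psi_+\chi_{(c,b)},\psi_-\chi_{(a,c)})$, and let $\Lambda g$ consist of the jumps of $g$ and $g^{[1]}$ at $c$. Then \eqref{3.1} holds with
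\[
(z-\ol w)\Gamma(w,z)=\diag\big(m_+(z)-\ol{m_+(w)},\,m_-(z)-\ol{m_-(w)}\big),\quad
D=\begin{pmatrix}1&-1\\m_+&m_-\end{pmatrix}.
\]
Hence, with a constant $k>0$,
\begin{equation}\label{3.7}
d_A(z)=k\,|\Sigma(z)|^{-2}\Im m_+(z)\,\Im m_-(z).
\end{equation}

\begin{remark}
Formulas \eqref{3.3} and \eqref{3.4} cover all the cases in \cite[Sects.~5, 6]{GLNPS23}. When comparing with Theorem 5.2 in the arXiv version of that paper, one should note that the second summand there needs the normalizing factor $1/\Im m(i)$. \hfill$\diamond$
\end{remark}

We can now state the principal result.

\begin{theorem}\label{t3.3}
Let $\tau$ and $\wti\tau$ satisfy Hypothesis \ref{h2.1}, and let $A$ and $\wti A$ be realizations of them, of any types. Then the following items $(i)$ and $(ii)$ hold.

$(i)$ One has $d_A=d_{\wti A}$ on a nonempty open subset of $\bbC_+$ if and only if $\wti A$ is equivalent to $A$ or to $\ol A$.

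$(ii)$ There is a unitary $Q:\cN_i\to\wti\cN_i$ with $M_{\wti A}(z)=QM_A(z)Q^{-1}$ for all $z\in\bbC_+$ if and only if $\wti A$ is equivalent to $A$.
\end{theorem}

The ``if'' parts are clear, since an equivalence carries $(S,A)$ unitarily to $(\wti S,\wti A)$, and $d_{\ol A}=d_A$ by \eqref{3.5} and \eqref{3.6}. The ``only if'' parts are proved in Sections \ref{s4}--\ref{s7}. We first record two consequences.

\begin{corollary}\label{c3.4}
$(i)$ Two minimal operators of types $1$ or $2$ are unitarily equivalent if and only if they are related by a map $V$ as in Definition \ref{d2.6}.

$(ii)$ If $p=r=1$, $\wti p=\wti r=1$, and $d_A=d_{\wti A}$ on a nonempty open set, then $\wti q=q\circ\eta$ for a bijection $\eta(x)=\pm x+x_0$ between the two intervals.
\end{corollary}

\begin{proof}
For $(i)$, transport any realization by the given unitary and apply Theorem \ref{t3.3}\,$(ii)$. For $(ii)$, note that \eqref{2.6} gives $\wti p\,\wti r=\kappa^{-4}(pr)\circ\eta$. So Liouville transformations preserve the property that $pr$ is continuous and positive. For $\tau_t$ this property forces $t=1$, since $(pr)(x)=t^2(pr)(-x)$ for $x>0$. Thus $s=t=1$ in case $(b)$, and in either case a Liouville transformation takes $\tau$ to $\wti\tau$. Now \eqref{2.6} gives $|\eta'|=\kappa^2=1$.
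\end{proof}

The proof of Theorem \ref{t3.3} uses the kernel
\[
K_A(z,w)=\det\big([M_A(z)-M_A(w)^*]/(2i)\big),\quad z,w\in\bbC_+ .
\]
It is holomorphic in $z$ and antiholomorphic in $w$, and $K_A(z,z)=d_A(z)$. Hence it is determined by the values of $d_A$ on any nonempty open set, and it can be read off from \eqref{3.6} or \eqref{3.7}. The \emph{rank} of $d_A$ is the dimension of the span of the functions $K_A(\dott,w)$, $w\in\bbC_+$.

\section{Uniqueness: One Limit Circle Endpoint}\label{s4}

\begin{theorem}\label{t4.1}
If $\tau$ and $\wti\tau$ are of type $1$ and $d_A=d_{\wti A}$, then $A$ and $\wti A$ are related by a Liouville transformation.
\end{theorem}

\begin{proof}
After reflections we may assume that both limit circle endpoints are on the left. After rotating $Y$ and $\wti Y$ we may assume $\alpha=\wti\alpha=0$. By \eqref{3.3}, $d_A=\Im m/\Im m(i)$. So $\wti m=\lambda m+\mu$ with $\lambda>0$ and $\mu\in\bbR$. Replace $Y$ by $YB$, where
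\begin{equation}\label{4.1}
B^{-1}=\lambda^{-1/2}\begin{pmatrix}1&0\\ \mu&\lambda\end{pmatrix}.
\end{equation}
This preserves the condition $g_1(a)=0$ and achieves $\wti m=m$. By Theorem \ref{t2.3}\,$(ii)$ and Lemma \ref{l2.5}, there is a Liouville transformation $V$ with increasing $\eta$ and $VY=\wti Y$. It preserves Wronskians, hence the boundary condition.
\end{proof}

\section{Uniqueness: Two Limit Circle Endpoints}\label{s5}

In this section all expressions are of type $2$. Let $\cV$ be the complex span of the constant function $1$ and the four entries of $U$.

\subsection{Linear relations for the monodromy matrix}

\begin{lemma}\label{l5.1}
There is a real matrix $C\neq0$ for which $\tr(CU(\dott))$ is constant if and only if $\tau$ is of mirror type. In that case $\det C<0$, and $C$ is unique up to a factor. Thus $\dim\cV=4$ for mirror type, and $\dim\cV=5$ otherwise.
\end{lemma}

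\begin{proof}
Let $\tr(CU)$ be constant, with $C\neq0$. If $\det C\geq0$, then \eqref{3.5} shows that $\Delta_A$ is constant for some realization $A$. This is impossible, since $A$ has real eigenvalues and no nonreal ones. So $\det C<0$, and we normalize $\det C=-1$.

Suppose that $C'$ is a second such matrix, independent of $C$. All nontrivial real combinations of $C$ and $C'$ are invertible, so $C'C^{-1}$ has no real eigenvalue. Replacing $C'$ by such a combination, we get $C'C^{-1}=BJB^{-1}$ with $B$ real. Then $X=B^{-1}CUB$ has constant $\tr X$ and constant $\tr(JX)$, so
\[
X=k_1I+k_2J+\begin{pmatrix}f&g\\g&-f\end{pmatrix}
\]
with real constants $k_j$. From $\det X=-1$ we get $(f+ig)(f-ig)=1+k_1^2+k_2^2$. The functions $f\pm ig$ are therefore zero-free and of minimal exponential type, hence constant. So $U$ is constant, a contradiction.

Next we show that $\tau$ is of mirror type. Since $\det C=-1$, a change of $Y$ achieves $C=C_t$ for some $t>0$. Put $X=C_tU$. Its trace and determinant are constant, so its eigenvalues are $\mu_1=t^{1/2}$ and $\mu_2=-t^{-1/2}$ for every $z$. Define
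\[
X_0=\frac{2X-(\mu_1+\mu_2)I}{\mu_1-\mu_2},\qquad U_0=\sigma X_0 .
\]
Then $X_0$ has the same eigenvectors $\xi_1(z),\xi_2(z)$ as $X$, with eigenvalues $1$ and $-1$. The matrix $U_0$ is nonconstant, entire, and real on $\bbR$, with $U_0(0)=I$ and $\det U_0=1$. Because $C_t^\top JC_t=-J$,
\[
\xi_j^*(U^*JU-J)\xi_k=-(1+\mu_j\mu_k)\,\xi_j^*J\xi_k .
\]
The same identity holds for $U_0$, with $(1,-1)$ in place of $(\mu_1,\mu_2)$. In both cases the off-diagonal terms vanish, and corresponding diagonal terms differ by positive factors. So $U_0$ satisfies \eqref{2.4}.

By Theorem \ref{t2.3}\,$(i)$, $U_0$ is the monodromy matrix of a Hamiltonian $H_0$ of trace $1$ on some interval $(-L,L)$. From $X_0^2=I$ we get $\sigma U_0^{-1}\sigma=U_0$. By \eqref{2.5} and uniqueness, $H_0(x)=\sigma H_0(-x)\sigma$. Let $U_-$ be the monodromy matrix of $H_0$ over $(-L,0)$. Then $U_0=\sigma U_-^{-1}\sigma U_-$, that is, $X_0=U_-^{-1}\sigma U_-$. Hence $X=U_-^{-1}C_tU_-$, and
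\begin{equation}\label{5.1}
U=\big(C_t^{-1}U_-^{-1}C_t\big)U_- .
\end{equation}
By \eqref{2.5}, this is the monodromy matrix of the Hamiltonian that equals $H_0(x)$ on $(-L,0)$ and $C_tH_0(-x)C_t$ on $(0,L)$. So $H$ is a reparametrization of that Hamiltonian, and Lemma \ref{l2.7} shows that $\tau$ is of mirror type.

Conversely, for $\tau_t$ relation \eqref{2.9} gives \eqref{5.1}, with $U_-$ the monodromy matrix over $(-\ell,0)$. Hence $\tr(C_tU)=\tr C_t$. A Liouville transformation replaces $U$ by $B^{-1}U^{\pm1}B$ with $B$ real. This preserves the existence of a relation, since $U^{-1}=\adj(U)$.
\end{proof}

Call $\tau$ \emph{reduced} if it is even or not of mirror type. Every realization is equivalent to a realization of a reduced expression. Put $\langle X,X'\rangle=\tr(\adj(X)X')$. This is the symmetric bilinear form with $\langle X,X\rangle=2\det X$, and
\begin{equation}\label{5.2}
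F(z,w)=2-\langle U(z),U(w)\rangle .
\end{equation}
Let $\tau$ be reduced. In the even case the only relation is $\tr(\sigma U)=0$. So by Lemma \ref{l5.1},
\begin{equation}\label{5.3}
\operatorname{span}_\bbR\{(U(x),1)\,|\,x\in\bbR\}=\cE\oplus\bbR,
\end{equation}
where $\cE=\bbR^{2\times2}$ if $\tau$ is not of mirror type, and $\cE=\{X\,|\,\langle\sigma,X\rangle=0\}$ if $\tau$ is even. In both cases the form is nondegenerate on $\cE$. By \eqref{5.2} and \eqref{5.3}, the functions $F(\dott,w)$ span $\cV$. By \eqref{3.6},
\begin{equation}\label{5.4}
K_A(z,\ol w)=k\,\frac{F(z,w)}{\Delta_A(z)\Delta_A(w)}
\end{equation}
with a real constant $k\neq0$. Consequently, \emph{the rank of $d_A$ is $4$ if $\tau$ is of mirror type, and $5$ otherwise}.

\subsection{The coefficients and the boundary conditions}

\begin{theorem}\label{t5.2}
If $\tau$ and $\wti\tau$ are of type $2$ and $d_A=d_{\wti A}$, then $\wti A$ is equivalent to $A$ or to $\ol A$. If $\tau$ is of mirror type, then $\wti A$ is equivalent to $A$.
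\end{theorem}

\begin{proof}
The ranks agree, so both expressions are of mirror type or neither is. In the first case, apply Liouville transformations and foldings to make both even. Thus both may be assumed reduced, with the same space $\cE$.

\emph{Step 1: $\wti F=F$.} Put $g=\Delta_{\wti A}/\Delta_A$. By \eqref{5.4} and analytic continuation, $\wti F(z,w)$ is a constant multiple of $g(z)g(w)F(z,w)$. The functions $F(\dott,w)$ have no common zero, since their span contains $1$. The same holds for $\wti F$. So $g$ has no poles and no zeros. An entire quotient of entire functions of minimal exponential type is of minimal type, so $g$ is constant. Thus $\wti F=kF$ with $k\in\bbR$.

By \eqref{5.3} there are finitely many real $c_j,x_j$ with $\sum c_j=1$ and $\sum c_jU(x_j)=0$. Put $Z=\sum c_j\wti U(x_j)$. Then \eqref{5.2} gives
\[
2-\langle Z,\wti U(y)\rangle=2k,\quad y\in\bbR .
\]
Now take a combination in $y$ whose coefficients sum to $1$ and which annihilates $\wti U$. This gives $k=1$.

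\emph{Step 2: the coefficients.} We have $\langle\wti U(x),\wti U(y)\rangle=\langle U(x),U(y)\rangle$ for real $x,y$. Since the form is nondegenerate on $\cE$, the assignment $U(x)\mapsto\wti U(x)$ extends to a linear isometry of $\cE$. In the even case we extend it to $\bbR^{2\times2}$ by $\sigma\mapsto\sigma$.

The isometry fixes $I=U(0)$, so it restricts to an isometry of the traceless matrices. These carry a form of signature $(1,2)$, whose special orthogonal group is $PGL(2,\bbR)$ acting by conjugation. The map $\adj$ fixes $I$ and acts as $-1$ on traceless matrices. Therefore
\[
\wti U=B^{-1}U^{\pm1}B\quad\text{with $B$ real and }|\det B|=1 .
\]
Differentiation at $0$ gives $J\wti U'(0)=\pm(\det B)\,B^\top JU'(0)B$. Both $JU'(0)=\int H\,dx$ and $J\wti U'(0)$ are positive definite, so $\det B=\pm1$ with the same sign. By \eqref{2.5}, Theorem \ref{t2.3}\,$(i)$, and Lemma \ref{l2.5}, a Liouville transformation $V$ takes $\tau$ to $\wti\tau$.

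In the even case we need slightly more. Since $U^{-1}=\sigma U\sigma$, we may take the upper sign, so that $\wti H=\eta'\,(B^\top HB)\circ\eta$. The relation $\tr(\sigma\wti U)=0$ and the uniqueness in Lemma \ref{l5.1} give $B\sigma B^{-1}=\pm\sigma$. Hence $\tr(B^\top HB)$ and $\tr\wti H$ are both even, positive a.e., and integrable. This forces $\eta$ to be odd. By \eqref{2.6}, $\kappa$ is even, and so $\wti p\kappa'$ vanishes at $0$. It follows that $V$ also takes $\tau_t$ to $\wti\tau_t$ for every $t$. The initial reduction can therefore be made with the same even expression for both realizations.

\emph{Step 3: the boundary conditions.} We may now assume $\wti\tau=\tau$ and $\wti Y=Y$. Use the same basis $\Psi$ for both realizations. By \eqref{3.2}, $\det\wti D/\det D$ has constant modulus on $\bbC_+$. For a holomorphic basis it is therefore constant.

Suppose that $\tau$ is not of mirror type. Then $\Delta_{\wti A}=k\Delta_A$ with $k$ real, and $1$ and the entries of $U$ are linearly independent. Compare coefficients in \eqref{3.5}. The coefficient matrix of $U$ has rank one for separated conditions and rank two for coupled ones, so $A$ and $\wti A$ are of the same kind. For separated conditions, $\wti A=A$. For coupled conditions, $k=\pm1$, $\wti R=kR$, and $\cos\wti\varphi=k\cos\varphi$. So $e^{i\wti\varphi}\wti R$ equals $e^{i\varphi}R$ or $e^{-i\varphi}R$, that is, $\wti A\in\{A,\ol A\}$.

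Suppose that $\tau$ is even. For $(e,o)=\Phi_1g$ put $e^\pm=e_1(\ell)\pm ie_2(\ell)$ and $o^\pm=o_1(\ell)\pm io_2(\ell)$. These four values can be prescribed arbitrarily, and
\[
(g,\tau g)-(\tau g,g)=\tfrac i2\big(|e^+|^2+|o^+|^2-|e^-|^2-|o^-|^2\big).
\]
So the realizations correspond to the unitary $2\times2$ matrices $\Theta$, through the condition $(e^-,o^-)^\top=\Theta(e^+,o^+)^\top$. Let $\Psi$ consist of the even and the odd solution, normalized at $0$. Up to a constant factor,
\begin{equation}\label{5.5}
\det D=e^-o^--\Theta_{11}e^+o^--\Theta_{22}e^-o^++(\det\Theta)\,e^+o^+ .
\end{equation}
Here $e^\pm=u_{11}\pm iu_{21}$ and $o^\pm=u_{12}\pm iu_{22}$, where $U_+=(u_{jk})$ is the monodromy matrix over $(0,\ell)$. One has $1=u_{11}u_{22}-u_{12}u_{21}$ and
\[
U=U_+\sigma U_+^{-1}\sigma=\begin{pmatrix}u_{11}u_{22}+u_{12}u_{21}&2u_{11}u_{12}\\2u_{21}u_{22}&u_{11}u_{22}+u_{12}u_{21}\end{pmatrix}.
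\]
So the four products in \eqref{5.5} span $\cV$, and they are linearly independent. Hence $\Theta$ and $\wti\Theta$ have the same diagonal and the same determinant. Being unitary, they are conjugate under $\diag(1,\omega)$ for some $|\omega|=1$. The corresponding folding takes $A$ to $\wti A$. A product of foldings is a folding, so the original realizations are related as in Definition \ref{d2.6}\,$(b)$.
\end{proof}

\begin{theorem}\label{t5.3}
Let $\tau$ be of type $2$. Then $T_{min}$ is reducible if and only if $\tau$ is of mirror type. If it is not, and $M_{\ol A}$ is unitarily equivalent to $M_A$, then $\ol A=A$.
\end{theorem}

\begin{proof}
For mirror type, $S=T_{min}$ is unitarily equivalent to $(T^N)^*\oplus(T^D)^*$.

For the converse, recall that $S$ has no eigenvalues and has extensions with compact resolvent. So $S$ is simple, and $0$ is a point of regular type. If $S=S_1\oplus S_2$ nontrivially, then each $S_j$ has equal and nonzero deficiency indices, hence indices $(1,1)$. For an extension $A_1\oplus A_2$, the function $d_{A_1\oplus A_2}=\Im M_{A_1}\Im M_{A_2}$ has rank at most $4$. So $\tau$ is of mirror type.

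Finally, let $M_{\ol A}$ and $M_A$ be unitarily equivalent. Since $S$ is simple, the theorem from \cite{GKMT01} recalled in Section \ref{s1} provides a unitary operator that commutes with $S$ and takes $A$ to $\ol A$. Its spectral projections reduce $S$. If $S$ is irreducible, this operator is a scalar, and $\ol A=A$.
\end{proof}

\section{Uniqueness: No Limit Circle Endpoint}\label{s6}

In this section all expressions are of type $0$. Arguments of points in $\bbC_+$ are taken in $(0,\pi)$. The following weak high-energy estimate is all that we need.

\begin{lemma}\label{l6.1}
Let $\theta\in(\pi/2,\pi)$. As $z\to\infty$ along the ray $\arg z=\theta$, one has $|m_\pm(z)|\to\infty$ and $\liminf\arg m_\pm(z)\geq\theta$.
\end{lemma}

\begin{proof}
By reflection it suffices to treat $m_+$. Fix $c'\in(c,b)$. Let $\vartheta,\phi$ solve $\tau u=zu$, with $(\vartheta,\vartheta^{[1]})=(1,0)$ and $(\phi,\phi^{[1]})=(0,1)$ at $c$. Put $m_0=-\vartheta(c')/\phi(c')$. From $\psi_+=\vartheta+m_+\phi$ and $W(\psi_+,\phi)=1$ one finds
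\[
m_+-m_0=\frac{\psi_+(c')}{\phi(c')}=\frac{-1}{\phi(c')^2}\Big[\frac{\psi_+^{[1]}(c')}{\psi_+(c')}-\frac{\phi^{[1]}(c')}{\phi(c')}\Big]^{-1}.
\]
The bracket is a Nevanlinna--Herglotz function of $z$, so its reciprocal is $O(|z|)$ on the ray. The entire function $z\mapsto\phi(c')$ has order at most $1/2$. Its zeros are the Dirichlet eigenvalues on $(c,c')$, which are infinite in number and bounded below. By Hadamard's factorization it grows faster than any power of $|z|$ on the ray. Hence $m_+-m_0\to0$.

Next, $-1/m_0$ is the value at $(c,c)$ of the Green's function on $(c,c')$ with a Neumann condition at $c$ and a Dirichlet condition at $c'$. By Mercer's theorem,
\[
-1/m_0(z)=\sum_{j\geq1}\frac{w_j}{\nu_j-z},\quad w_j>0,\quad\nu_1<\nu_2<\cdots,
\]
with absolute convergence. This tends to $0$ on the ray, and its argument is at most $\arg[(\nu_1-z)^{-1}]=\pi-\theta+o(1)$. So the claims hold for $m_0$, and hence for $m_+$.
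\end{proof}

\begin{lemma}\label{l6.2}
Suppose that $(\wti m_+,\wti m_-)$ equals $(\lambda m_++\mu,\lambda m_--\mu)$ or $(\lambda m_-+\mu,\lambda m_+-\mu)$, where $\lambda>0$ and $\mu\in\bbR$. Then a Liouville transformation takes $\tau$ to $\wti\tau$.
\end{lemma}

\begin{proof}
A reflection interchanges $m_+$ and $m_-$, so we consider the first case. Normalize $Y$ by $\bg(c)=(g(c),g^{[1]}(c))^\top$, and $\wti Y$ likewise. Then $m_+$ is the Weyl function of $H$ on $(c,b)$, and $m_-$ is that of $\sigma H(-x)\sigma$ on $(-c,-a)$. After replacing $Y$ by $YB$, with $B$ as in \eqref{4.1}, these Weyl functions equal $\wti m_\pm$. By Theorem \ref{t2.3}\,$(ii)$, $\wti H$ is a reparametrization of $H$ on each side of $c$, and hence on the whole interval. Now apply Lemma \ref{l2.5}.
\end{proof}

\begin{theorem}\label{t6.3}
If $\tau$ and $\wti\tau$ are of type $0$ and $d_A=d_{\wti A}$, then $A$ and $\wti A$ are equivalent.
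\end{theorem}

\begin{proof}
By \eqref{3.7}, with a constant $k\neq0$,
\begin{equation}\label{6.1}
K_A(z,w)=k\,\frac{\big(m_+(z)-\ol{m_+(w)}\big)\big(m_-(z)-\ol{m_-(w)}\big)}{\Sigma(z)\ol{\Sigma(w)}} .
\end{equation}
Let $w\to\infty$ along a ray as in Lemma \ref{l6.1}. Then $K_A(z,w)/K_A(i,w)\to\Sigma(i)/\Sigma(z)$. Hence $\wti\Sigma=\lambda\Sigma$ for some $\lambda\in\bbC$, and $\arg\wti\Sigma-\arg\Sigma$ is constant. By Lemma \ref{l6.1}, both arguments have supremum $\pi$ over $\bbC_+$. So $\lambda>0$.

Put $h=\Im\Sigma$, $u=\Im m_+/h$, and $\wti u=\Im\wti m_+/(\lambda h)$. The functions $u,\wti u$ are real analytic with values in $(0,1)$. By \eqref{3.7},
\begin{equation}\label{6.2}
u(1-u)=k'\,\wti u(1-\wti u)
\end{equation}
with a constant $k'>0$. In particular, either both are constant or neither is.

Suppose that neither is constant. On a small disk where $\nabla u\neq0$ and $\wti u\neq1/2$, equation \eqref{6.2} gives $\wti u=f(u)$ with $f$ smooth. Both $u$ and $\wti u$ are quotients of a harmonic function by the harmonic function $h$, so both solve $\operatorname{div}(h^2\nabla v)=0$. It follows that $f''(u)|\nabla u|^2=0$, and $f$ is affine. Then \eqref{6.2} is an identity between polynomials in $u$, and comparing their zeros gives $f(u)=u$ or $f(u)=1-u$. By analyticity, $\Im\wti m_+$ equals $\lambda\Im m_+$ or $\lambda\Im m_-$ on all of $\bbC_+$. Since $\wti\Sigma=\lambda\Sigma$, Lemma \ref{l6.2} applies.

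Suppose that both are constant, and put $s=u/(1-u)$ and $t=\wti u/(1-\wti u)$. Then $m_+-sm_-$ is a real constant. The transformation \eqref{2.8} with $\kappa_0=1$ replaces $m_\pm$ by $m_\pm\mp\nu$, so we may assume $m_+=sm_-$. Then
\[
(\wti m_+,\wti m_-)=(\lambda'tm_-+\mu,\ \lambda'm_--\mu)
\]
for some $\lambda'>0$ and $\mu\in\bbR$. Translate $c$ to $0$, and let $\tau_1$ be the even expression that agrees with $\tau$ to the left of $0$. The Weyl functions of $\tau_s$ are $(sm_-,m_-)$, and those of $\tau_t$ are $(tm_-,m_-)$. By Lemma \ref{l6.2}, Liouville transformations take $\tau$ to $\tau_s$ and $\tau_t$ to $\wti\tau$. This is case $(b)$ of Definition \ref{d2.6}.
\end{proof}

\section{Recovering the Endpoint Classification}\label{s7}

\begin{theorem}\label{t7.1}
The function $d_A$ determines the type of $\tau$.
\end{theorem}

\begin{proof}
The rank of $d_A$ is $2$ in type $1$, and $4$ or $5$ in type $2$. We claim that it is $3$ or $4$ in type $0$. If $1,m_+,m_-,m_+m_-$ are linearly independent, then \eqref{6.1} has rank $4$. Otherwise, Lemma \ref{l6.1} shows that a linear relation cannot involve $m_+m_-$. So $m_-=\lambda m_++\mu$ with $\lambda,\mu\in\bbC$, and the same lemma with $\theta\uparrow\pi$ gives $\lambda>0$. With $x=m_+(z)$ and $y=\ol{m_+(w)}$, the numerator in \eqref{6.1} is $\lambda(x-y)^2+(\mu-\ol\mu)(x-y)$. Its coefficient matrix with respect to $1,x,x^2$ and $1,y,y^2$ is invertible, so the rank is $3$.

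It remains to exclude that an expression of type $0$, with Weyl functions $m_\pm$, has the same function $d_A$ as an even expression of type $2$. Assume that it does, and let $H$, $F$, $\cV$, $\Delta_A$ refer to the even expression. Comparing the spans of \eqref{5.4} and \eqref{6.1} gives
\[
\Sigma^{-1}\operatorname{span}\{1,m_+,m_-,m_+m_-\}=\Delta_A^{-1}\cV .
\]
So $m_\pm$ continue meromorphically from $\bbC_+$ to $\bbC$. With $f^\#(w)=\ol{f(\ol w)}$ and $g=\Delta_A/\Sigma$, we obtain
\begin{equation}\label{7.1}
F(z,w)=k\,g(z)g^\#(w)\big(m_+(z)-m_+^\#(w)\big)\big(m_-(z)-m_-^\#(w)\big).
\end{equation}
The left side vanishes to second order at $z=w$. For generic $w$, each of the last two factors has at most a simple zero there. Hence $m_\pm^\#=m_\pm$.

Write the boundary vectors at $-\ell$ of the even and the odd solution, normalized at $0$, as $f_j(z)(1,n_j(z))^\top$, $j=1,2$. In this basis $\Gamma$ is diagonal. The change to the basis used in \eqref{3.4} has determinant $1$, so \eqref{2.2} gives
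\begin{equation}\label{7.2}
F(z,w)=4\prod_{j=1}^2f_j(z)f_j(w)\big(n_j(z)-n_j(w)\big).
\end{equation}
Fix generic real points $x_1,x_2,x_3$, and consider the cross-ratios
\[
\chi_f=\frac{(f-f(x_1))(f(x_2)-f(x_3))}{(f-f(x_3))(f(x_2)-f(x_1))},\quad
1-\chi_f=\frac{(f-f(x_2))(f(x_1)-f(x_3))}{(f-f(x_3))(f(x_1)-f(x_2))}.
\]
Form the corresponding quotients of values of $F$. The factors depending on only one variable cancel, and \eqref{7.1}, \eqref{7.2} yield
\[
\chi_{m_+}\chi_{m_-}=\chi_{n_1}\chi_{n_2},\qquad
(1-\chi_{m_+})(1-\chi_{m_-})=(1-\chi_{n_1})(1-\chi_{n_2}).
\]
Hence $(\chi_{m_+}-\chi_{n_1})(\chi_{m_+}-\chi_{n_2})=0$, and $m_+$ is a real M\"obius transform of some $n_j$. Its determinant is positive, because both functions map $\bbC_+$ into $\bbC_+$.

Now $n_j$ is the Weyl function of the Hamiltonian that equals $H$ on $(-\ell,0)$ and is constant on $(0,\infty)$, namely $\diag(0,1)$ for $j=1$ and $\diag(1,0)$ for $j=2$. By Theorem \ref{t2.3}\,$(ii)$, the Hamiltonian belonging to $m_+$ annihilates a fixed nonzero vector on some interval. This is impossible for a Hamiltonian $rY^\top Y$, since $y_1$ and $y_2$ are linearly independent on every interval.
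\end{proof}

\begin{proof}[Proof of Theorem \ref{t3.3}]
If $d_A=d_{\wti A}$ on an open set, then equality holds on $\bbC_+$. By Theorem \ref{t7.1} the types agree, and Theorems \ref{t4.1}, \ref{t5.2}, and \ref{t6.3} give item $(i)$.

Under the assumption in item $(ii)$ one also has $d_A=d_{\wti A}$. The same theorems show that $\wti A$ is equivalent to $A$, except possibly when $\tau$ is of type $2$, not of mirror type, and $\wti A$ is equivalent to $\ol A$. In that case $M_{\ol A}$ and $M_A$ are unitarily equivalent, and Theorem \ref{t5.3} gives $\ol A=A$.
\end{proof}

\section{Examples}\label{s8}

The first example illustrates Theorem \ref{t3.3}. The other two show that foldings cannot be omitted from it, and that $d_A$ cannot be replaced by $\tr M_A$. By Theorem \ref{t5.3}, the conjugation in item $(i)$ cannot be omitted either.

\begin{example}[Generalized Bessel Operators]\label{e8.1}
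On $(0,\infty)$ let $p=x^\nu$, $r=x^\delta$, and $q=\frac14[(2+\delta-\nu)^2\gamma^2-(1-\nu)^2]x^{\nu-2}$, where $\delta>-1$, $\nu<1$, and $0<\gamma<1$. By \cite[Sect.~7]{GLNPS23}, the Weyl function of the Friedrichs extension $T_0$ is a negative multiple of $(-z)^\gamma$. So \eqref{3.3} gives
\[
M_{T_0}(z)=\frac{\cos(\pi\gamma/2)-(-z)^\gamma}{\sin(\pi\gamma/2)} .
\]
Two of these operators are therefore related by a Liouville transformation if and only if they have the same $\gamma$. \hfill$\diamond$
\end{example}

\begin{example}[A Jump in the Coefficients]\label{e8.2}
Let $q=0$ on $(-1,1)$, with $p=r=1$ on $(-1,0)$ and $p=r=t$ on $(0,1)$. Foldings preserve the Dirichlet conditions at $\pm1$. So the Dirichlet realizations have unitarily equivalent Donoghue $m$-functions for all $t>0$. On the other hand, a Liouville transformation multiplies $pr$ by a positive continuous function. It therefore preserves the jump ratio $t^2$ of $pr$, up to inversion. Hence no two of these expressions with distinct $t\geq1$ are related by a Liouville transformation. The same construction on $\bbR$ gives an example of type $0$. \hfill$\diamond$
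\end{example}

\begin{example}[The Trace Does Not Suffice]\label{e8.3}
Let $A$ be the Dirichlet realization of $-d^2/dx^2+q$ on $(0,1)$, with normalized real eigenfunctions $e_j$. By \cite[Ch.~3]{PT87}, for every finitely supported real sequence $(h_j)$ there is a $q\in L^2((0,1))$ with eigenvalues $\mu_j=j^2\pi^2$ and $\ln|e_j'(1)/e_j'(0)|=h_j$. The product $e_j'(0)e_j'(1)$ depends only on the spectrum. So, up to sign,
\[
b_j:=(e_j'(0),-e_j'(1))^\top=(2\mu_j)^{1/2}\big(e^{-h_j/2},(-1)^{j+1}e^{h_j/2}\big)^\top .
\]
Let $\Psi(i)$ have the values $(1,0)$ at $0$ and $(0,1)$ at $1$. Integration by parts gives $(e_j,\Psi(i))=b_j^\top/(\mu_j-i)$. Hence
\[
G:=\Gamma(i,i)=\sum_j\frac{b_jb_j^\top}{1+\mu_j^2},\qquad
\tr M_A(z)=\sum_j\frac{z\mu_j+1}{\mu_j-z}\cdot\frac{b_j^\top G^{-1}b_j}{1+\mu_j^2}.
\]
Choose $h_1,\dots,h_4\neq0$, and $h_j=0$ otherwise, so that the sums of $\mu_j(1+\mu_j^2)^{-1}\sinh h_j$ over $\{1,2\}$ and over $\{3,4\}$ both vanish. Then $G_{11}=G_{22}$. Reversing the signs of $h_1$ and $h_2$ changes neither $G$ nor any $b_j^\top G^{-1}b_j$, so it does not change $\tr M_A$. The new potential is neither $q$ nor $q(1-\dott)$, because reflection reverses the signs of all $h_j$. By Corollary \ref{c3.4}\,$(ii)$, the two operators are distinguished by $d_A$. \hfill$\diamond$
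\end{example}

\end{document}
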